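\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of #1.}\quad}{\qed\par\vskip 4mm\par}

\title{The Query Complexity of Testing Vertex Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-connected if deleting fewer than $k$ vertices cannot disconnect it. An $\eps$-tester must distinguish $k$-connected graphs from graphs with $m$ edges that need more than $\eps m$ new edges to become $k$-connected. The best previous testers \cite{FNSYY20} make $\tilde O(k/\eps^2)$ queries in the adjacency list model and $\tilde O(k/\eps)$ queries in the bounded-degree model. Whether testers with two-sided error need any dependence on $k$ has been open.

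We determine the query complexity in the adjacency list model up to logarithmic factors. For $\eps\le c/k$, where $c>0$ is a constant, and for both graphs and digraphs:
\begin{enumerate}
\item Every tester makes $\Omega\big(k/(\eps\log k)\big)$ queries, and every tester with one-sided error makes $\Omega(k/\eps)$ queries.
\item There is a tester with one-sided error that makes $O\big(\frac k\eps\log\frac1{\eps k}\big)$ queries.
\end{enumerate}
For $\eps\ge 48/k$ the complexity falls to $O(1/\eps)$. We also prove a lower bound of $\Omega(k^{1-\delta}/\eps)$ in the bounded-degree model, for every $\delta>0$ and $\eps\le c_\delta/k$. So the exponents in the known bound for that model are optimal.

The main lower bound encodes a string in the adjacency lists of a graph. The connectivity of the graph depends on the number of distinct symbols, and reading one symbol costs $\Omega(1/\eps)$ queries.
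\end{abstract}

\section{Introduction}\label{sec:intro}

Vertex connectivity measures how many node failures a network can survive. A graph on more than $k$ vertices is \emph{$k$-connected} if it remains connected whenever fewer than $k$ vertices are deleted. Connectivity was among the first properties of sparse graphs to be studied in property testing \cite{GR02,PR02}. A tester has query access to the adjacency lists. It must accept $k$-connected graphs and reject graphs that are $\eps$-far from being $k$-connected.

The number of queries needed for this task does not depend on the size of the graph, so the question is how it depends on $k$ and $\eps$. The first testers for general $k$, by Yoshida and Ito \cite{YI12} and Orenstein and Ron \cite{OR11}, were exponential in $k$. Forster, Nanongkai, Saranurak, Yang and Yingchareonthawornchai \cite{FNSYY20} obtained $\tilde O(k/\eps)$ queries in the bounded-degree model. In the adjacency list model, where degrees are arbitrary, they obtained $\tilde O(k/\eps^2)$ queries, or $\tilde O(k^2/(\eps^2\bar d))$ if the average degree $\bar d$ is known.

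Recently Palit, Pallavoor, Raskhodnikova and Varma \cite{PPRV26} studied \emph{edge} connectivity in the adjacency list model. They gave a tester with $O(\frac k\eps\log\frac1{\eps\bar d})$ queries and an $\Omega(k/\eps)$ lower bound for testers with one-sided error. That lower bound counts the queries needed to \emph{certify} a small cut, which a tester with two-sided error does not have to do. To our knowledge, no published lower bound for two-sided error grows with $k$, for either kind of connectivity.

This leaves two questions about vertex connectivity. Is any dependence on $k$ necessary? Is the extra factor $1/\eps$ necessary when degrees are unbounded? We show that the answers are yes and no, respectively. All graphs are simple, and all our results also hold for digraphs with access to incoming and outgoing lists.

\vspace{.1in}
\noindent\textbf{Lower bounds.} Our main result is that the dependence on $k$ is linear, up to a logarithm.

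\begin{restatable}{theorem}{mainlower}\label{thm:lower}
There are constants $c>0$ and $k_0$ such that for every $k\ge k_0$ and $0<\eps\le c/k$, the following holds for infinitely many $n$. Every $\eps$-tester for $k$-connectivity of $n$-vertex graphs in the adjacency list model makes $\Omega\big(k/(\eps\log k)\big)$ queries. If it has one-sided error, it makes $\Omega(k/\eps)$ queries. Both bounds hold even if all degrees are known in advance.
\end{restatable}

The graphs in this theorem have some vertices of very large degree. A different construction gives a slightly weaker bound when all degrees are $O(k)$. It applies even to testers that may ask whether two given vertices are adjacent.

\begin{theorem}[Informal version of Theorem~\ref{thm:bounded_formal}]\label{thm:bounded}
For every $\delta>0$ and $\eps\le c_\delta/k$, testing $k$-connectivity of graphs of maximum degree $3k$ requires $\Omega(k^{1-\delta}/\eps)$ queries.
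\end{theorem}

Hence neither exponent in the bounded-degree bound $\tilde O(k/\eps)$ of \cite{FNSYY20} can be lowered.

\vspace{.1in}
\noindent\textbf{A nearly optimal tester.} In the adjacency list model we remove a factor $1/\eps$ from the best previous bound.

\begin{restatable}{theorem}{mainupper}\label{thm:upper}
For all $1\le k\le n/2$ and $0<\eps\le1$, there is an $\eps$-tester with one-sided error for $k$-connectivity in the adjacency list model that makes $O\big(\frac k\eps\log(2+\frac1{\eps k})\big)$ queries. If $\eps\ge48/k$, it makes $O(1/\eps)$ queries. It does not need to know the number of edges.
\end{restatable}

Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the complexity is $\tilde\Theta(k/\eps)$ for $\eps\le c/k$, with either kind of error. They also show that some such condition on $\eps$ is needed. At $\eps=48/k$ the complexity is $O(k)$, whereas at $\eps=c/k$ it is $\Omega(k^2/\log k)$.

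We do not determine the logarithmic factors. The factor $\log(1/\eps)$ in the upper bound is necessary for $k=1$ \cite{PPRV26}. We leave open whether it is necessary for large $k$, and whether two-sided error really saves a factor $\log k$.

\vspace{.1in}
\noindent\textbf{Hiding a string in adjacency lists.} The number of edges that leave a set can be estimated by sampling. Vertex connectivity depends on the number of \emph{distinct endpoints} of these edges, and estimating the number of distinct items in a collection takes nearly linearly many samples \cite{VV11,WY19}. We therefore attach a dense block to the rest of the graph by $O(k)$ edges whose endpoints are given by a string.

The difficulty is that a tester can move to an endpoint and count its edges into the block. Padding the list of the endpoint with other edges makes this expensive. However, the padding is then about $k$ times larger than the block, so the graph is no longer far from $k$-connected. We solve this by letting $2k$ blocks share the same endpoints, each block using a different cyclic shift of the string. The sharing pays for the padding, and it also makes every degree independent of the string.

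\subsection{Related Work}

Goldreich and Ron \cite{GR02} introduced the bounded-degree model, and Parnas and Ron \cite{PR02} introduced testing with arbitrary degrees. Like the earlier testers \cite{OR11,FNSYY20}, ours relies on the augmentation theorem of Frank and Jord\'an \cite{FJ95}. Its local search is a deterministic substitute for the randomized search of \cite{FNSYY20}, with the same order of queries. Palit et al.\ \cite{PPRV26} observed for edge connectivity that only the ratio of volume to deficiency matters, and that vertices of low degree can be handled separately. We use both observations. Budgets that grow with the degree of the sampled vertex also appear in \cite{CRT05,LPRV22,PPRV26}.

Theorem~\ref{thm:lower} is a reduction from support size estimation. That problem was studied by Raskhodnikova, Ron, Shpilka and Smith \cite{RRSS09}, and its complexity was determined by Valiant and Valiant \cite{VV11} and Wu and Yang \cite{WY19}. Padding adjacency lists with uninformative entries is a standard device; see, for example, \cite{BRR23}.

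Theorem~\ref{thm:bounded} is a reduction from estimating the size of a maximum matching, using the lower bound of Azarmehr, Behnezhad, Roghani and Rubinstein \cite{ABRR25}. It switches pairs of edges between two well-connected halves without changing any degree. Such switches were used by Eden and Rosenbaum \cite{ER18} for edge connectivity and by Cai, Chen and Peng \cite{CCP23} for effective resistance.

\vspace{.1in}
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:hiding} bounds the cost of reading a hidden string, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Appendix~\ref{sec:bounded} treats the bounded-degree model, Appendix~\ref{sec:tester} gives the tester, and Appendix~\ref{sec:supp} proves two auxiliary claims.

\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$. The input graph $G=(V,E)$ has $n$ vertices and $m$ edges.

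\vspace{.1in}
\noindent\textbf{Connectivity.} For $L\subseteq V$, let $N(L)$ be the set of vertices outside $L$ that have a neighbor in $L$, and let $\vol(L)=\sum_{x\in L}\deg(x)$. In a digraph these refer to out-neighbors and out-degrees, and $m$ counts arcs. A digraph with $n>k$ is $k$-connected if deleting fewer than $k$ vertices leaves it strongly connected.

\begin{lemma}\label{lem:basic}
Let $G$ be an undirected graph.
\begin{enumerate}
\item Suppose $V$ is partitioned into parts that induce $k$-connected graphs. Call two parts linked if $G$ has a matching of $k$ edges between them. If the links connect all the parts, then $G$ is $k$-connected.
\item Let $L_1,\dots,L_r$ be disjoint nonempty sets with $|V\setminus L_i|\ge k$ and $|N(L_i)|\le k-g$. Then at least $rg/2$ new edges are needed to make $G$ $k$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
After fewer than $k$ vertices are deleted, every part is nonempty and connected, and every link retains an edge. This proves the first statement. In a $k$-connected graph each $L_i$ has at least $k$ neighbors, since otherwise its neighbors would separate it from the remaining vertices. So at least $g$ new edges meet each $L_i$, and each new edge meets at most two of the sets.
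\end{proof}

In the symmetric digraph of $G$, which has $2m$ arcs, the same argument shows that $rg$ new arcs are needed. Our lower bounds therefore carry over to digraphs.

\vspace{.1in}
\noindent\textbf{Query models.} The tester knows $V$, so it can sample vertices. In the \emph{adjacency list model} it can ask for the degree of a vertex or for the $i$-th entry of its list. The lists are in arbitrary order. A graph is $\eps$-far from $k$-connected if more than $\eps m$ edge modifications are needed to make it $k$-connected. Only insertions can help. In the \emph{bounded-degree model} all degrees are at most $d$, and $\eps m$ is replaced by $\eps dn$.

An $\eps$-tester accepts $k$-connected graphs and rejects $\eps$-far graphs, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a $k$-connected graph.

\vspace{.1in}
\noindent\textbf{Cited results.} Besides the theorems of Menger and K\H{o}nig and Yao's minimax principle \cite{Yao77}, we use three results.

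\begin{theorem}[\cite{VV11,WY19}]\label{thm:support}
There is a constant $\alpha\in(0,1)$ with the following property. Suppose an algorithm receives independent samples from an unknown distribution on $[N]$ whose nonzero probabilities are all at least $1/N$. If it estimates the support size within $\pm\alpha N$ with probability at least $0.9$, then it uses $\Omega(N/\log N)$ samples.
\end{theorem}

For $X\in\{0,1\}^{N\times N}$, let $\mu(X)$ be the size of a maximum matching in the bipartite graph with biadjacency matrix $X$. The next result is Theorem~1 of \cite{ABRR25}, in the bipartite form used in Section~4 of that paper.

\begin{theorem}[\cite{ABRR25}]\label{thm:matching}
For every $\delta>0$ there is $\eta\in(0,1)$ such that estimating $\mu(X)$ within $\pm\eta N$ with probability at least $2/3$ requires $\Omega(N^{2-\delta})$ queries to the entries of $X$.
\end{theorem}

A \emph{one-way pair} in a digraph is a pair $(L,R)$ of disjoint nonempty vertex sets with no arc from $L$ to $R$. Its \emph{deficiency} is $\max\{0,\,k-|V\setminus(L\cup R)|\}$. Two pairs $(L,R)$ and $(L',R')$ are \emph{independent} if $L\cap L'=\emptyset$ or $R\cap R'=\emptyset$.

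\begin{theorem}[\cite{FJ95}]\label{thm:FJ}
For a digraph with $n>k$, the least number of new arcs that make it $k$-connected equals the largest total deficiency of a family of pairwise independent one-way pairs.
\end{theorem}

\section{Hiding a String in Adjacency Lists}\label{sec:hiding}

Consider graphs $G(w)$ indexed by strings $w$, all with the same vertex set and the same degrees. A list entry is \emph{public} if its value does not depend on $w$. It is \emph{secret} if its value is determined by one symbol $w_i$, where the index $i$ does not depend on $w$.

\begin{definition}
The family $G(w)$ is \emph{$D$-padded} if every adjacency list can be divided, independently of $w$, into groups of two kinds. A group of the first kind has only public entries. A group of the second kind has $D$ public entries and one secret entry.
\end{definition}

\begin{lemma}\label{lem:hiding}
Let $G(w)$ be $D$-padded, and order the entries of each group uniformly at random, independently for different groups. Any algorithm that makes at most $q$ queries to $G(w)$ can be simulated by reading at most $4q/D$ symbols of $w$ in expectation, for every $w$.
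\end{lemma}

\begin{proof}
The simulation chooses the orders itself. It reads a symbol only when a secret entry is queried for the first time. Call such a query a \emph{hit}.

Fix $w$ and the coins of the algorithm. Consider a query to an unread position in a group of the second kind. Suppose that $r$ entries of this group have been read and that all of them were public. Given the previous answers, the secret entry is uniformly distributed among the unread positions of the group. So the query is a hit with probability $1/(D+1-r)$.

If $r<(D+1)/2$, this probability is less than $2/D$. The expected number of hits of this type is thus at most $2q/D$. Every other hit lies in a group that has received at least $D/2$ queries. There are at most $2q/D$ such groups, and each contains at most one hit.
\end{proof}

\section{Lower Bound in the Adjacency List Model}\label{sec:lower}

We restate the main theorem.

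\mainlower*

The proof builds a $\Theta(1/\eps)$-padded family from strings of length $O(k)$. The graph is $k$-connected if the string has at least $k$ distinct symbols, and it is $\eps$-far if the string has noticeably fewer. Lemma~\ref{lem:hiding} then turns a tester into an algorithm that counts distinct symbols.

\begin{proofof}{Theorem~\ref{thm:lower}}
Let $s(w)$ be the number of distinct symbols in a string $w$. We start from the following consequence of Theorem~\ref{thm:support}, proved in Section~\ref{sec:claims}.

\begin{claim}\label{clm:distinct}
There are a constant $\gamma\in(0,1/2)$ and an integer constant $A\ge2$ such that the following holds for all large $k$. Suppose an algorithm has query access to $w\in\Z_{2k}^{Ak}$. Suppose it accepts when $s(w)\ge k$ and rejects when $s(w)\le(1-\gamma)k$, each with probability at least $3/5$. Then it makes $\Omega(k/\log k)$ queries. If it never rejects when $s(w)\ge k$, it makes more than $k$ queries.
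\end{claim}

Set
\[
c=\frac{\gamma}{7A},\qquad H=2k,\qquad M=Ak,\qquad D=\lfloor c/\eps\rfloor .
\]
Since $\eps\le c/k$, we have $D\ge k$ and $D\ge c/(2\eps)$. For $w\in\Z_H^M$, a \emph{unit} consists of the following.
\begin{enumerate}
\item For each $j\in\Z_H$, a \emph{block} $B_j$, which is a copy of $K_{M,D}$. Its side of size $M$ consists of the \emph{ports} $p_{j,1},\dots,p_{j,M}$.
\item A \emph{core}, which is a copy of $K_{H,MD}$. Its side of size $H$ consists of the \emph{hubs} $h_a$ for $a\in\Z_H$.
\item For each $j\in\Z_H$ and $i\in[M]$, an edge between the port $p_{j,i}$ and the hub $h_{j+w_i}$.
\end{enumerate}
Fix any $t\ge1$. The graph $G(w)$ consists of $t$ disjoint units, all built from the same string $w$. The cores of consecutive units are joined by a fixed matching of $k$ edges between vertices that are not hubs. Different values of $t$ give infinitely many values of $n$.

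We check that this family is $D$-padded. The port $p_{j,i}$ has $D$ public neighbors and the secret neighbor $h_{j+w_i}$. The hub $h_a$ has $MD$ public neighbors. For each $i\in[M]$, it is also adjacent to exactly one port with second index $i$, namely $p_{a-w_i,\,i}$. So its list splits into $M$ groups, where the $i$-th group has $D$ public entries and one entry determined by $w_i$. All other lists are public. In particular, no degree depends on $w$.

The next claim is also proved in Section~\ref{sec:claims}.

\begin{claim}\label{clm:graph}
If $s(w)\ge k$, then $G(w)$ is $k$-connected. If $s(w)\le(1-\gamma)k$, then $G(w)$ is $\eps$-far from $k$-connected.
\end{claim}

Now take an $\eps$-tester with $q$ queries. Simulate it on $G(w)$ as in Lemma~\ref{lem:hiding}, but stop and accept if the simulation would read more than $60q/D$ symbols. By Markov's inequality, this happens with probability at most $1/15$. By Claim~\ref{clm:graph}, the resulting algorithm solves the problem of Claim~\ref{clm:distinct} with probability at least $2/3-1/15=3/5$. Hence $60q/D=\Omega(k/\log k)$, and
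\[
q=\Omega\Big(\frac{Dk}{\log k}\Big)=\Omega\Big(\frac{k}{\eps\log k}\Big).
\]
If the tester has one-sided error, the algorithm never rejects a string with $s(w)\ge k$. In that case $60q/D>k$, so $q=\Omega(k/\eps)$.
\end{proofof}

\subsection{Proofs of Claim~\ref{clm:distinct} and Claim~\ref{clm:graph}}\label{sec:claims}

\begin{proofof}{Claim~\ref{clm:distinct}}
Identify the alphabet with $[2k]$. Let $\gamma=\alpha/3$, with $\alpha$ from Theorem~\ref{thm:support}, and choose $A\ge2$ such that $100e^{-(A-1)}\le\gamma$. Suppose the algorithm makes $Q$ queries. We use it to estimate the support size $\sigma$ of a distribution on $[k]$ whose nonzero probabilities are at least $1/k$.

Let $y$ be a string of $(A-1)k$ independent samples. We draw each sample only when its position is first queried. A symbol of the support is missing from $y$ with probability at most $e^{-(A-1)}$. By Markov's inequality, with probability at least $0.99$,
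\begin{equation}\label{eq:seen}
\sigma-\gamma k\le s(y)\le\sigma .
\end{equation}

For $0\le j\le k$, let $w^{(j)}$ consist of $y$, followed by the symbols $k+1,\dots,k+j$, followed by $k-j$ copies of $y_1$. This string has length $Ak$, and $s(w^{(j)})=s(y)+j$. Run the algorithm on $w^{(j)}$ for $j=k$ and for all multiples $j\le k$ of $\lceil\gamma k\rceil$. There are $O(1)$ such values. Repeat each run a constant number of times and take the majority answer. Then, with probability at least $0.99$, all the strings that satisfy one of the two conditions are classified correctly.

Assume this happens, and let $j^*$ be the least accepted value. Every tested $j\ge k-s(y)$ is accepted, so $j^*\le k-s(y)+\lceil\gamma k\rceil$. Since $j^*$ is accepted, we also have $s(y)+j^*>(1-\gamma)k$. Thus $k-j^*$ is within $\gamma k+1$ of $s(y)$. By \eqref{eq:seen}, it is within $2\gamma k+1\le\alpha k$ of $\sigma$ for large $k$. This estimator uses $O(Q)$ samples and succeeds with probability at least $0.98$. Theorem~\ref{thm:support} gives $Q=\Omega(k/\log k)$.

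For the last statement, consider a rejecting run on a constant string. If the run reads at most $k$ positions, then at least $(A-1)k\ge k$ positions are unread. Put $k$ distinct symbols in unread positions. The same run now rejects a string with $s(w)\ge k$, which is a contradiction.
\end{proofof}

\begin{proofof}{Claim~\ref{clm:graph}}
Every block and every core is a complete bipartite graph with at least $k$ vertices on each side, so it is $k$-connected. Suppose $s(w)\ge k$, and choose $k$ positions $i$ that carry distinct symbols. For each block $B_j$, the corresponding edges $p_{j,i}h_{j+w_i}$ form a matching between $B_j$ and its core. Consecutive cores are linked by construction. By Lemma~\ref{lem:basic}(1), $G(w)$ is $k$-connected.

Suppose now that $s(w)\le(1-\gamma)k$. The neighbors of $B_j$ are the hubs $h_{j+w_i}$, so $|N(B_j)|=s(w)\le k-\gamma k$. There are $tH$ disjoint blocks. By Lemma~\ref{lem:basic}(2), at least $tH\gamma k/2$ new edges are needed. On the other hand,
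\[
m\le t\,(HMD+HMD+HM+k)\le3tHMD .
\]
Using $M=Ak$ and $\eps D\le\gamma/(7A)$, we get $\eps m\le\frac37\,tH\gamma k<tH\gamma k/2$.
\end{proofof}

\appendix

\section{Lower Bound for Bounded Degree}\label{sec:bounded}

The formal version of Theorem~\ref{thm:bounded} is as follows. A \emph{pair query} asks whether two given vertices are adjacent.

\begin{theorem}\label{thm:bounded_formal}
For every $\delta>0$ there is $c_\delta>0$ such that the following holds for infinitely many $k$, every $0<\eps\le c_\delta/k$, and infinitely many $n$. In the bounded-degree model with $d=3k$, every $\eps$-tester for $k$-connectivity makes $\Omega_\delta(k^{1-\delta}/\eps)$ queries, even if pair queries are allowed.
\end{theorem}

Hubs are no longer available, so we hide a matrix instead of a string. Each entry decides whether two edges stay within the two halves of a gadget or cross between them. The connectivity between the halves is then determined by the matching number of the matrix. Using many matrices, of which at most one has a small matching number, gives the dependence on $\eps$.

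\begin{proof}
Let $\eta$ be as in Theorem~\ref{thm:matching}, let $N$ be large, and put $k=2N$ and $\rho=\lfloor\eta N/2\rfloor$. Then $\rho\ge\eta k/5$. Given a threshold $\theta\in[N]$, call $X\in\{0,1\}^{N\times N}$ \emph{positive} if $\mu(X)\ge\theta$ and \emph{negative} if $\mu(X)\le\theta-\rho$. We use two claims, both proved in Appendix~\ref{sec:supp}.

\begin{claim}\label{clm:threshold}
For some $\theta\in[N]$, distinguishing positive from negative matrices with probability $2/3$ requires $\Omega_\delta(N^{2-\delta})$ queries.
\end{claim}

\begin{claim}\label{clm:or}
Fix such a $\theta$. Suppose that either all of $X_1,\dots,X_J$ are positive, or one is negative and the others are positive. Deciding which case holds with probability $2/3$ requires $\Omega_\delta(JN^{2-\delta})$ queries.
\end{claim}

The gadget for a matrix $X$ has two halves, indexed by $z\in\{0,1\}$, and is built as follows.
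\begin{enumerate}
\item Half $z$ has vertices $a^z_1,\dots,a^z_N$ and $b^z_1,\dots,b^z_N$. It also has a clique $I^z$ of size $k$, which is joined to all of these vertices.
\item For all $u,v\in[N]$ and $z\in\{0,1\}$, there is an edge between $a^z_u$ and $b_v^{z\oplus X_{uv}}$.
\item There is a fixed matching of $k-2\theta$ edges between $I^0$ and $I^1$.
\end{enumerate}
Each half has $2k$ vertices. It is $k$-connected, because deleting fewer than $k$ vertices leaves a vertex of $I^z$, which is adjacent to the rest of the half. The edges between the halves form a vertex-disjoint union of the fixed matching and two copies of the bipartite graph of $X$. So their maximum matching has size
\begin{equation}\label{eq:cross}
k+2(\mu(X)-\theta).
\end{equation}

Set $c_\delta=\eta/61$ and $J=\lfloor c_\delta/(\eps k)\rfloor\ge1$. Given $X_1,\dots,X_J$ and any $t\ge1$, take $t$ gadgets for each matrix. Arrange the $Jt$ gadgets in a sequence, and join the cliques $I^1$ of consecutive gadgets by a perfect matching. The resulting graph has $n=4kJt$ vertices and maximum degree at most $2k+2\le d$.

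The degrees do not depend on the matrices. Order the lists so that the $v$-th entry for $a^z_u$ is $b_v^{z\oplus X_{uv}}$ and the $u$-th entry for $b^z_v$ is $a_u^{z\oplus X_{uv}}$. Then every neighbor query and every pair query can be answered by reading at most one matrix entry.

If all the matrices are positive, the graph is $k$-connected by \eqref{eq:cross} and Lemma~\ref{lem:basic}(1). Suppose one matrix is negative, and consider one of its $t$ gadgets. By \eqref{eq:cross} and K\H{o}nig's theorem, a set $Z$ of at most $k-2\rho$ vertices covers all edges between the halves. Let $L$ be half $0$ with $Z$ removed. Then $L$ is nonempty and $N(L)\subseteq Z$. The $t$ sets obtained in this way are disjoint. By Lemma~\ref{lem:basic}(2), at least $t\rho$ new edges are needed. Since
\[
\eps dn=12\eps k^2Jt\le\tfrac{12}{61}\,\eta kt<\tfrac15\,\eta kt\le t\rho,
\]
the graph is $\eps$-far from $k$-connected.

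A tester therefore solves the problem of Claim~\ref{clm:or}, and it makes $\Omega_\delta(JN^{2-\delta})=\Omega_\delta(k^{1-\delta}/\eps)$ queries.
\end{proof}

\section{Testing Algorithm for Unbounded Degree}\label{sec:tester}

In this section we prove the upper bound.

\mainupper*

It suffices to treat digraphs. Indeed, if $r$ new arcs make the symmetric digraph of a graph $k$-connected, then at most $r$ new edges make the graph $k$-connected. So the symmetric digraph of an $\eps$-far graph is $(\eps/2)$-far. For digraphs we prove the theorem with $24/k$ in place of $48/k$.

Call a vertex \emph{low} if its out-degree is less than $k$. A $k$-connected digraph has no low vertex. Call a nonempty set $L$ \emph{$g$-deficient}, for $1\le g\le k$, if $|N(L)|\le k-g$ and $L\cup N(L)\ne V$. The tester rests on the following two claims, proved in Appendix~\ref{sec:tester_claims}.

\begin{claim}\label{clm:search}
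There is a deterministic procedure $\textsc{Search}(x)$ that never rejects a $k$-connected digraph. If $x$ lies in a $g$-deficient set $L$, it rejects within $6k\,\vol(L)/g$ neighbor queries. Apart from the degree query for $x$, it makes at most one degree query per neighbor query.
\end{claim}

\begin{claim}\label{clm:family}
Let $G$ be $\eps$-far from $k$-connected. For $G$ or for its reverse, one of the following holds.
\begin{enumerate}
\item At least $\eps n/48$ vertices are low.
\item We have $m\ge kn/2$ and $\eps k<24$. Moreover, there are sets $L_1,\dots,L_r$ without low vertices, where $L_i$ is $g_i$-deficient, every vertex lies in $L_i$ for at most three indices $i$, and
\[
\sum_i g_i>\frac{\eps m}{4},\qquad |L_i|\ge g_i,\qquad \frac{\vol(L_i)}{g_i}\le\frac{24}{\eps}.
\]
\end{enumerate}
\end{claim}

The tester runs Algorithm~\ref{alg:test} on $G$ and on its reverse, and it rejects if either run rejects. The random budget lets each vertex of a deficient set contribute in proportion to its degree, however uneven the degrees in the set are.

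\begin{algorithm}[H]
\caption{Testing $k$-connectivity in one direction}\label{alg:test}
\begin{algorithmic}[1]
\State Sample $\lceil144/\eps\rceil$ uniform vertices, and reject if one of them is low.
\State If $\eps k\ge24$, accept. Otherwise set $\Lambda=1+\ln(48/(\eps k))$.
\Loop\ (stop and accept once the loop has made $\lceil2000k\Lambda/\eps\rceil$ queries)
\State Sample a uniform vertex $x$, and reject if it is low.
\State Sample $u$ uniformly from $(0,1]$, and set $B=\min\{3k\deg(x)/u,\ 144k/\eps\}$.
\State Run $\textsc{Search}(x)$ for at most $B$ neighbor queries, and reject if it rejects.
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proofof}{Theorem~\ref{thm:upper}}
The query bounds are immediate, and a $k$-connected digraph is never rejected. Let $G$ be $\eps$-far, and consider the direction given by Claim~\ref{clm:family}. In the first case of the claim, line~1 rejects with probability at least $1-e^{-3}$. So assume the second case.

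We first bound the probability that one iteration rejects. Write $\nu_i=\vol(L_i)$, and let $x\in L_i$. The digraph is simple, so $\deg(x)\le|L_i|+k$. There are no low vertices in $L_i$, so $\nu_i\ge k|L_i|$. Hence
\[
\frac{\deg(x)}{\nu_i}\le\frac1k+\frac1{|L_i|}\le\frac2{g_i},
\]
and the number $\pi_i(x)=g_i\deg(x)/(2\nu_i)$ is at most $1$. If $u\le\pi_i(x)$, then $3k\deg(x)/u\ge6k\nu_i/g_i$. We also have $144k/\eps\ge6k\nu_i/g_i$. In this event the iteration rejects, by Claim~\ref{clm:search}. Every vertex lies in at most three of the sets, so an iteration rejects with probability at least
\begin{equation}\label{eq:success}
\frac1{3n}\sum_i\sum_{x\in L_i}\pi_i(x)=\frac1{6n}\sum_ig_i>\frac{\eps m}{24n}.
\end{equation}

Next we bound the cost of one iteration. For $0<a\le b$, the mean of $\min\{a/u,b\}$ is $a(1+\ln(b/a))$. For $a>b$ it is less than $a$. Take $a=3k\deg(x)$ and $b=144k/\eps$. If $x$ is not low, then $b/a\le48/(\eps k)$, so the mean of $B$ is at most $3k\Lambda\deg(x)$. An iteration makes at most $1+2B$ queries. Since $m/n\ge1/2$, its expected cost is at most
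\begin{equation}\label{eq:cost}
1+6k\Lambda\,\frac mn\le8k\Lambda\,\frac mn .
\end{equation}

Ignore the stopping rule for the moment. The iterations are independent and identically distributed. By Wald's identity, \eqref{eq:success} and \eqref{eq:cost}, the expected number of queries up to the first rejection is at most $192k\Lambda/\eps$. By Markov's inequality, the loop rejects before it is stopped with probability at least $0.9$.
\end{proofof}

\subsection{Proofs of Claim~\ref{clm:search} and Claim~\ref{clm:family}}\label{sec:tester_claims}

\begin{proofof}{Claim~\ref{clm:search}}
The procedure maintains the digraph $F$ of the vertices and arcs seen so far. It queries the degree of every vertex that it sees, and it rejects if that vertex is low. A vertex of $F$ is \emph{open} if some entry of its list is unread. The procedure has three steps.
\begin{enumerate}
\item Read the whole list of $x$.
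\item While $F$ contains $k$ paths from $x$ to open vertices that pairwise share only $x$, choose such paths and read one new entry from the list of each endpoint.
\item By Menger's theorem, there is now a set $Z$ with $x\notin Z$ and $|Z|<k$ such that no open vertex is reachable from $x$ in $F-Z$. Let $K$ be the set of vertices reachable from $x$ in $F-Z$. If $K\cup Z\ne V$, reject. Otherwise read all remaining list entries, and reject if $G$ is not $k$-connected.
\end{enumerate}
In step~3 all lists of vertices in $K$ have been read, so $N(K)\subseteq Z$. Thus the procedure rejects only digraphs that are not $k$-connected.

Let $x$ lie in a $g$-deficient set $L$, and write $\nu=\vol(L)$. In each round of step~2, at most $k-g$ of the paths contain a vertex of $N(L)$. The other paths stay inside $L$. So each round reads at least $g$ new entries from lists of vertices in $L$, and there are at most $\nu/g$ rounds. Steps~1 and~2 therefore read at most $\nu+k\nu/g\le2k\nu/g$ entries.

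Since $G$ has a deficient set, it is not $k$-connected, and step~3 rejects. This step makes queries only if $K\cup Z=V$. In that case $|K|>n-k\ge n/2$, and no vertex of $K$ is low, so at least $kn/2$ entries have already been read. The unread entries belong to vertices of $Z$, and there are fewer than $kn$ of them. Hence step~3 at most triples the number of entries read.
\end{proofof}

\begin{proofof}{Claim~\ref{clm:family}}
By Theorem~\ref{thm:FJ}, there is a family of pairwise independent one-way pairs $(L,R)$, each of positive deficiency, whose total deficiency exceeds $\eps m$. Reversing all arcs exchanges the roles of $L$ and $R$. So we may assume that the pairs with $|L|\le|R|$ have total deficiency more than $\eps m/2$, and we discard the other pairs.

If a pair $(L,R)$ has deficiency $g$, then $L$ is $g$-deficient. Also $|L|+|R|>n-k\ge n/2$, so $|R|>n/4$. By independence, pairs whose sets $L$ share a vertex have disjoint sets $R$. Hence every vertex lies in $L$ for at most three pairs.

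Suppose that fewer than $\eps n/48$ vertices are low. Then $m\ge kn/2$. We discard two more kinds of pairs.
\begin{itemize}
\item Pairs in which $L$ contains a low vertex. There are at most $3\eps n/48$ of them, so their total deficiency is at most $\eps nk/16\le\eps m/8$.
\item Pairs with $\vol(L)/g>24/\eps$. The volumes of all the sets $L$ sum to at most $3m$, so the total deficiency of these pairs is at most $\eps m/8$.
\end{itemize}
Let $L_1,\dots,L_r$ be the first sets of the remaining pairs, with deficiencies $g_1,\dots,g_r$. Then $\sum_ig_i>\eps m/4$. Every $x\in L_i$ satisfies $k\le\deg(x)\le|L_i|+k-g_i$, which gives $|L_i|\ge g_i$. Finally,
\[
\frac{\eps kn}{8}\le\frac{\eps m}{4}<\sum_ig_i\le\sum_i|L_i|\le3n,
\]
so $\eps k<24$.
\end{proofof}

\section{Supplemental Proofs}\label{sec:supp}

\begin{proofof}{Claim~\ref{clm:threshold}}
Suppose that $Q$ queries suffice for every threshold. Run the algorithms for the $O(1/\eta)$ multiples of $\rho$ in $[N]$. Repeat each one $O_\eta(1)$ times, so that with probability at least $2/3$ the majority answer is correct for every threshold at which $X$ is positive or negative. Let $\theta^*$ be the largest threshold for which the answer is ``positive'', or $0$ if there is none.

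Every tested threshold up to $\mu(X)$ gets the answer ``positive'', so $\theta^*>\mu(X)-\rho$. No tested threshold that is at least $\mu(X)+\rho$ gets this answer, so $\theta^*<\mu(X)+\rho$. Thus $\theta^*$ estimates $\mu(X)$ within $\pm\eta N$ using $O_\eta(Q)$ queries. The claim follows from Theorem~\ref{thm:matching}.
\end{proofof}

The last proof is a standard argument for the conjunction of many instances; see, for example, \cite{GJPW18}.

\begin{proofof}{Claim~\ref{clm:or}}
Suppose an algorithm solves the problem for $J$ matrices with $q$ queries. At the cost of a constant factor in $q$, we may assume that its error is at most $1/20$. Fix any distribution on matrices that are positive or negative. We show that a single matrix from this distribution can be classified with error at most $1/10$ using $20q/J$ queries. This is trivial if no positive matrix occurs. Otherwise let $\mathcal P$ be the distribution conditioned on being positive.

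Given $X$, choose $j\in[J]$ uniformly, set $X_j=X$, and draw the other matrices independently from $\mathcal P$. Run the algorithm. If it tries to make more than $20q/J$ queries to $X_j$, answer ``negative''. Otherwise answer ``positive'' exactly when it reports that all the matrices are positive.

If $X$ is negative, stopping early gives the correct answer, so the error is at most $1/20$. If $X$ is drawn from $\mathcal P$, then $j$ is independent of the tuple $(X_1,\dots,X_J)$. The full run therefore makes at most $q/J$ queries to $X_j$ in expectation, and we stop early with probability at most $1/20$. So the error is at most $1/10$ in both cases.

The distribution was arbitrary. By Yao's minimax principle, there is a randomized algorithm that classifies every positive or negative matrix with error at most $1/10$ using $20q/J$ queries. Claim~\ref{clm:threshold} gives $q=\Omega_\delta(JN^{2-\delta})$.
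\end{proofof}

\end{document}
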